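\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spa}{\operatorname{span}}

\title[Exact decay rates in dimension two]{Exact decay rates for fourth-order Schr\"odinger operators in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $L^1-L^\infty$ decay rate of $H^{\alpha/4}e^{-itH}P_{ac}(H)$, where $H=\Delta^2+V$ on $\R^2$, for every real potential with $|V(x)|\lesssim\la x\ra^{-\beta}$ and $\beta>4$. Nothing is assumed about zero energy or positive eigenvalues. For $\alpha=0$ and large $|t|$, the norm is comparable to one of $|t|^{-1/2}$, $|t|^{-1/2}(\log|t|)^2$ and $(\log|t|)^{-1}$. The rate is read off from the behaviour at infinity of the solutions of $H\phi=0$. All three rates occur for smooth compactly supported potentials, and the result fails for $\beta=4$. The proof replaces resolvent expansions by a rescaling argument, in which $H$ converges to a dilation invariant point interaction.
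\end{abstract}
\maketitle

\section{Introduction}

\subsection{Backgrounds}
Let $H=\Delta^2+V$ on $L^2(\R^2)$, where $V$ is real, measurable and $|V(x)|\lesssim\la x\ra^{-\beta}$. We study the $L^1-L^\infty$ norm of
$$U_\alpha(t)=H^{\alpha/4}e^{-itH}P_{ac}(H),\qquad -2<\alpha\le2 .$$
For $V=0$ this norm equals $c_\alpha|t|^{-(2+\alpha)/4}$, and the range of $\alpha$ cannot be enlarged; see \cite{BKS,WY}.

Decay estimates for $\Delta^2+V$ go back to Feng, Soffer and Yao \cite{FSY}. Dimensions three, four and one were treated in \cite{EGT}, \cite{GT} and \cite{SWY}, respectively. Scaling-critical potentials were reached in \cite{EGG} for $(-\Delta)^m+V$ with $2m<n<4m$. For $-\Delta+V$ in the plane, see \cite{Sch,EG}.

In dimension two, Li, Soffer and Yao \cite{LSY} classified the obstructions at zero. They proved $\|U_0(t)\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$ when zero is regular ($\beta>10$) or a resonance of the first kind ($\beta>14$). In the other cases ($\beta>18$) their estimates carry a factor $H^{1/2}$ or $H^{3/2}$ at low energy.

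Wan and Yao \cite{WY} recently removed these factors, assuming $\beta>11$, $14$ or $18$ according to the obstruction. They obtained the free rate in the regular and first kind cases, and the sharp rates in Theorem \ref{main}(iii) below when there is a resonance decaying like $|x|^{-1}$. In all remaining cases they proved the upper bound $|t|^{-(2+\alpha)/4}\log^2(2+|t|)$. For the beam equation, Chen, Cheng, Wan and Yao \cite{CCWY} found the condition under which a second kind resonance causes such a logarithmic loss. When an eigenvalue accompanies the resonance, they obtained only the upper bound. The $L^p$ bounds for the wave operators, $p<\infty$, are studied in \cite{CSWY}.

The estimates of \cite{LSY,WY,CCWY,CSWY} all assume that $H$ has no positive eigenvalues, which can fail even for $V\in C_c^\infty$ \cite{FSWY}. In this paper we remove that assumption, lower the decay condition to $\beta>4$ in every case, and prove matching upper and lower bounds.

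\subsection{Main results}
We write $a\sim b$ if $a\lesssim b\lesssim a$. Constants may depend on $V$ and $\alpha$. We use polar coordinates $(r,\theta)$, the discs $B_\rho=\{|x|<\rho\}$, and the spaces $L^2_s$, $H^j_s$ with weight $\la x\ra^s$. On finite dimensional spaces, $\|\cdot\|$ is any fixed norm.

Let $\beta>4$. For $k\in\mathbb Z$ put
$$Z_k=\{\phi\in H^4_{loc}:\ H\phi=0,\ |\phi(x)|\lesssim\la x\ra^{k+1/2}\}.$$
By Lemma \ref{zero}, $Z_{-2}$ is the $L^2$ kernel of $H$, and there is $\epsilon>0$ such that as $r\to\infty$,
\begin{align*}
\phi&=a_\phi\log r+b_\phi+d_\phi(\theta)+O(r^{-\epsilon}),& d_\phi&\in\spa\{e^{\pm2i\theta}\},&&\phi\in Z_0,\\
\phi&=r^{-1}\omega_\phi(\theta)+O(r^{-1-\epsilon}),&\omega_\phi&\in\spa\{e^{\pm i\theta},e^{\pm3i\theta}\},&&\phi\in Z_{-1},\\
\phi&=r^{-2}e_\phi(\theta)+O(r^{-2-\epsilon}),&e_\phi&\in\spa\{e^{\pm2i\theta},e^{\pm4i\theta}\},&&\phi\in Z_{-2}.
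\end{align*}

\begin{definition}
We say that $H$ is of \emph{type III} if $H\phi=0$ has a solution $\phi=O(|x|^{-1})$ which is not in $L^2$, that is, if $Z_{-1}\ne Z_{-2}$. It is of \emph{type II} if it is not of type III and at least one of the following holds:
\begin{itemize}
\item[(A)] $Z_0$ contains an unbounded function, and also a function tending to $1$ at infinity;
\item[(B)] there are a bounded $\phi\in Z_0$ and $\psi\in Z_{-2}$ with $\int_0^{2\pi}d_\phi\,\overline{e_\psi}\,d\theta\neq0$.
\end{itemize}
Otherwise $H$ is of \emph{type I}.
\end{definition}

\begin{theorem}\label{main}
Let $V$ be real with $|V(x)|\lesssim\la x\ra^{-\beta}$ for some $\beta>4$. Let $-2<\alpha\le2$, with $\alpha\ge0$ if $H$ is of type III. Then $\|U_\alpha(t)\|_{L^1\to L^\infty}\sim|t|^{-\frac{2+\alpha}4}$ for $0<|t|\le2$. For $|t|\ge2$ the following hold.

(i) If $H$ is of type I, then $\|U_\alpha(t)\|_{L^1\to L^\infty}\sim|t|^{-\frac{2+\alpha}4}$.

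(ii) If $H$ is of type II, then $\|U_\alpha(t)\|_{L^1\to L^\infty}\sim|t|^{-\frac{2+\alpha}4}(\log|t|)^2$.

(iii) If $H$ is of type III, then
$$\|U_\alpha(t)\|_{L^1\to L^\infty}\sim\begin{cases}(\log|t|)^{-1},&\alpha=0,\\ |t|^{-\frac\alpha4}(\log|t|)^{-2},&0<\alpha\le2.\end{cases}$$
\end{theorem}

\begin{theorem}\label{examples}
(i) Each type occurs for some radial $V\in C_c^\infty(\R^2)$. Each of (A) and (B) holds for some such potential of type II.

(ii) For every small $s>0$ there is a smooth radial $V$ with $|V(x)|\lesssim\la x\ra^{-4}$ and the following properties. Every solution of $H\phi=0$ which is $O(|x|^{-1})$ belongs to $L^2$. Yet $\|U_0(t)\|_{L^1\to L^\infty}$ is not $O(|t|^{-q})$ as $|t|\to\infty$ for any $q>\frac{1-s}2$.
\end{theorem}

\begin{remark}
(i) In the terminology of \cite{LSY,WY}, regular points and first kind resonances are of type I. Second kind resonances are of type I or II, and third kind resonances are of type III. If zero is an eigenvalue, the type depends on the resonances that accompany it.

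(ii) Condition (A) is the moment condition of \cite{CCWY}, written in terms of asymptotics. Condition (B) appears to be new. It says that $\int_{B_\rho}\phi\overline\psi$ diverges logarithmically as $\rho\to\infty$.

(iii) The restriction $\alpha\ge0$ in type III is necessary: by Proposition \ref{density}, the spectral integral diverges at zero energy if $\alpha<0$.

(iv) Theorem \ref{examples}(ii) shows that $\beta>4$ cannot be replaced by $\beta\ge4$ in Theorem \ref{main}. The example has a slowly decaying zero energy solution. It does not decide how slowly $V$ may decay if all threshold obstructions are excluded.
\end{remark}

\subsection{The outline of proof}
The earlier works expand the resolvent at zero, in the spirit of Jensen and Nenciu \cite{JN}. Each further term of the expansion costs decay of $V$. We instead study $H$ at energy $R^{-4}$ through
$$H_R=\Delta^2+V_R,\qquad V_R(x)=R^4V(Rx),$$
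at energy one. If $\beta>4$, then $V_R\to0$ away from the origin as $R\to\infty$. We show that $H_R$ converges to a dilation invariant point interaction $L$. Since $L$ has no eigenvalues, $H_R$ satisfies a limiting absorption principle uniformly in $R$. This gives dispersive estimates between local $L^2$ spaces with no loss in any type. The loss enters only in the passage from local $L^2$ bounds to pointwise bounds, which is an elliptic problem at zero energy.

Several of the tools are classical. The weighted elliptic estimates are those of \cite{Ko,LM}. For point interactions as scaling limits see \cite{AGHH}, and for $\Delta^2$ in the plane see \cite{To}. Cutting off the singular region in the resolvent identity is familiar from black box scattering \cite{SZ}. Turning products of resolvents into convolutions in time follows \cite{BG,EGG}. The possibility of dealing with embedded eigenvalues by projecting them out was pointed out in \cite{FSY}.

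Section 2 describes the zero energy solutions, constructs $L$, and states the key local result, Theorem \ref{local}. Section 3 deduces Theorem \ref{main} from it. Theorem \ref{local} is proved in Section 4, and Theorem \ref{examples} in Section 5.

\section{Asymptotic analysis near zero}

Until Section 5 we assume $\beta>4$ and fix $0<\epsilon<\min\{\frac12,\beta-4\}$. Let $\chi\in C_c^\infty(B_2)$ be real and radial with $\chi=1$ on $B_1$, and put $\eta=1-\chi$.

\subsection{The solutions at zero energy}
By separation of variables, biharmonic functions on $\R^2\setminus\{0\}$ expand in the spaces
\begin{gather*}
\cH_0=\spa\{1,\log r,e^{\pm2i\theta}\},\qquad \cH_1=\spa\{x_1,x_2,x_1\log r,x_2\log r\},\\
\cH_2=r^2\spa\{1,\log r,e^{\pm2i\theta}\},\qquad \cH_k=r^k\spa\{e^{\pm ik\theta},e^{\pm i(k-2)\theta}\}\quad(k\ne0,1,2).
\end{gather*}

\begin{lemma}\label{zero}
(i) Each $Z_k$ is finite dimensional. There is a linear map $\pi_k:Z_k\to\cH_k$ with kernel $Z_{k-1}$ such that
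\begin{equation}\label{profile}
\|(\phi-\pi_k\phi)(R\,\cdot)\|_{H^4(1<|x|<2)}\lesssim R^{k-\epsilon}\|\phi\|,\qquad R\ge1 .
\end{equation}
In particular $|\phi-\pi_k\phi|\lesssim r^{k-\epsilon}\|\phi\|$ for $r\ge1$. The $L^2$ kernel of $H$ is $Z_{-2}$.

(ii) For every compactly supported $U\in H^4$ there is $\phi\in Z_1$ such that
$$|U(x)-\phi(x)|\lesssim\la x\ra^{3/2}\|HU\|_{L^2_{3/2}}.$$
\end{lemma}

\begin{proof}
For $\gamma\notin\mathbb Z$ let $X_\gamma$ have the norm $\sum_{|\mu|\le4}\|\partial^\mu u\|_{L^2_{|\mu|-\gamma-1}}$. By Sobolev's inequality, $|u(x)|\lesssim\la x\ra^\gamma\|u\|_{X_\gamma}$. With $\sigma=\log r$ we have
$$r^4\Delta^2=((\partial_\sigma-2)^2+\partial_\theta^2)(\partial_\sigma^2+\partial_\theta^2).$$
This operator multiplies $e^{(\gamma+i\tau)\sigma+ij\theta}$ by a number of modulus $\sim(1+\tau^2+j^2)^2$. It is therefore an isomorphism from $e^{\gamma\sigma}H^4$ to $e^{\gamma\sigma}L^2$ on the cylinder. Together with interior estimates, this gives
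$$\|u\|_{X_\gamma}\lesssim\|\Delta^2u\|_{L^2_{3-\gamma}}+\|u\|_{L^2(B_3)}.$$
Since $\beta>4$, the map $V:X_\gamma\to L^2_{3-\gamma}$ is compact. Hence $H:X_\gamma\to L^2_{3-\gamma}$ has closed range and a finite dimensional kernel $N_\gamma$.

Let $\phi\in N_\gamma$ and let $\gamma'\in[\gamma-(\beta-4),\gamma)$ be a noninteger. Then $\Delta^2(\eta\phi)\in L^2_{3-\gamma'}$, so $\Delta^2w=\Delta^2(\eta\phi)$ has a solution $w\in e^{\gamma'\sigma}H^4$ on the cylinder. The function $\eta\phi-w$ is biharmonic off the origin, $O(r^\gamma)$ at infinity and $O(r^{\gamma'})$ at zero. So it lies in $\bigoplus_{\gamma'<k<\gamma}\cH_k$.

It follows that $N_\gamma$ is constant for $\gamma\in(k,k+1)$. By interior estimates $N_{k+1/4}\subset Z_k\subset N_{k+3/4}$, so this constant space is $Z_k$. Taking $\gamma$ slightly larger than $k$ and $\gamma'=k-\epsilon$ gives $\pi_k$ and \eqref{profile}. An $L^2$ solution is $O(r^{-1})$ by interior estimates, and $\pi_{-1}$ must vanish on it. This proves (i). Part (ii) is the closed range property for $\gamma=3/2$.
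\end{proof}

\subsection{The limit operator}
Let $\mathcal D$ be the space of $u\in L^2$ such that $\Delta^2u$, computed on $\R^2\setminus\{0\}$, is in $L^2$. It is the domain of the adjoint of $\Delta^2|_{C_c^\infty(\R^2\setminus\{0\})}$. The closure of the latter operator has domain
$$\mathcal D_0=\{u\in H^4:\partial^\mu u(0)=0,\ |\mu|\le2\}.$$
For $u\in\mathcal D$, the distribution $\Delta^2u\in H^{-4}$ is an $L^2$ function plus a combination of $\partial^\mu\delta_0$, $|\mu|\le2$. Subtracting derivatives of the fundamental solution $r^2\log r/8\pi$, and then a Taylor polynomial, we find
$$\mathcal D=\mathcal D_0\oplus\chi(\cH_0\oplus\cH_1\oplus\cH_2).$$
We call the component in $\cH_0\oplus\cH_1\oplus\cH_2$ the \emph{boundary value} of $u$.

The Green form $[u,u']=\la\Delta^2u,u'\ra-\la u,\Delta^2u'\ra$ induces a nondegenerate form on this twelve dimensional space. By scaling, it pairs $\cH_k$ only with $\cH_{2-k}$. It vanishes on pairs of linear functions. Since $\Delta^2((c\cdot x)\log r)=4\pi\,c\cdot\nabla\delta_0$, we have
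\begin{equation}\label{green1}
\big|[(c\cdot x)\log r,\ c\cdot x]\big|=4\pi|c|^2,\qquad c\in\mathbb C^2 .
\end{equation}

Let $W_0=\pi_0Z_0\subset\cH_0$. As $R\to\infty$, the subspaces $\{h(R\,\cdot):h\in W_0\}$ converge to a dilation invariant subspace $W$. Indeed, let $W_b$ consist of the elements of $W_0$ without a $\log r$ term. If $W_0=W_b$ or $1\in W_0$, then $W=W_0$. Otherwise $W=W_b\oplus\mathbb C1$.

Let $W^\perp\subset\cH_2$ be the annihilator of $W$ for the Green form. Define $L$ as the restriction of $\Delta^2$ to those $u\in\mathcal D$ whose boundary value lies in
$$W\oplus\spa\{x_1,x_2\}\oplus W^\perp .$$

\begin{lemma}\label{limit}
The operator $L$ is self-adjoint, nonnegative, and has no eigenvalues. It commutes with $x\mapsto-x$, and on odd functions it is the free operator $\Delta^2$.
\end{lemma}

\begin{proof}
The space of boundary values is isotropic of dimension six, so $L$ is self-adjoint. This space is dilation invariant, so a nonzero eigenvalue would produce uncountably many eigenvalues. Zero is not an eigenvalue, because no nonzero biharmonic function on $\R^2\setminus\{0\}$ is in $L^2$. The resolvents of $L$ and $\Delta^2$ differ by a finite rank operator, so $L$ has no negative spectrum. The last assertion holds because $\cH_0$ and $\cH_2$ consist of even functions.
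\end{proof}

\subsection{The rescaled operators near the origin}
Set
$$m(R)=1,\qquad m(R)=\log(2+R),\qquad m(R)=\frac{2+R}{\log(2+R)}$$
in types I, II and III, respectively. Let $\mathcal C$ be the union of the ranges of $g(L)$ over $g\in C_c^\infty(0,\infty)$. By Lemma \ref{limit}, $\mathcal C$ is a core for $L$.

\begin{theorem}\label{local}
In (ii) and (iii) below, $R_n\to\infty$ is arbitrary and $H_n=H_{R_n}$.

(i) If $R$ is large, $u,w\in H^4(B_3)$ and $u=H_Rw$, then
$$\sup_{B_1}|u|\lesssim m(R)\big(\|w\|_{L^2(B_3)}+\|u\|_{L^2(B_3)}+\|H_Ru\|_{L^2(B_3)}\big).$$

(ii) Let $u_n\in H^4(B_3)$. Suppose that in $L^2(B_3)$ we have $u_n\rightharpoonup u$ and $H_nu_n$ is bounded. Then $\chi u\in D(L)$. If moreover $u_n=H_nw_n+f_n$, where $w_n\in H^4(B_3)$ is bounded in $L^2(B_3)$ and $f_n\to0$ in $L^2(B_3)$, then $u_n\to u$ in $L^2(B_2)$.

(iii) In types II and III there are $x_0\in\R^2$ and a nonzero linear functional $\ell$ on $\mathcal C$, independent of $(R_n)$, with the following property. If $g\in C_c^\infty(0,\infty)$ and $f_n\rightharpoonup f$ in $L^2(\R^2)$, then
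$$m(R_n)^{-1}\big(g(H_n)f_n\big)(x_0/R_n)\longrightarrow\ell(g(L)f).$$
\end{theorem}

The proof is given in Section 4.

\section{The proof of Theorem \ref{main}}

Fix $\delta=1/4$. For $\rho\ge0$ let
$$p_\rho(s)=\la s\ra^{-1}\min\Big\{\frac{\la\rho\ra}{\la s\ra},\frac{\la s\ra}{\la\rho\ra}\Big\}^{\delta}.$$
This function is nonincreasing in $|s|$ and satisfies $p_\rho(s/2)\lesssim p_\rho(s)$. Uniformly in all parameters,
\begin{gather}
\|p_\rho\|_{L^1}\lesssim1,\qquad p_\rho*p_{\rho'}\lesssim p_\rho+p_{\rho'},\qquad p_{|x+y|}\lesssim\la x\ra^\delta p_{|y|},\label{p1}\\
\sum_{N\ge0}2^{4N}p_{2^N\rho}(2^{4N})\lesssim1 .\label{p2}
\end{gather}
The last bound holds because $2^{4N}/\la2^N\rho\ra$ grows geometrically in $N$.

Fix a compact interval $J\subset(0,\infty)$ and a smooth $g$ supported in its interior. Let $K_R(s;x,y)$ be the kernel of $g(H_R)e^{-isH_R}P_{ac}(H_R)$. The upper bounds follow from the next two theorems.

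\begin{theorem}[Low energy]\label{low}
There is $R_*\ge1$ such that for $R\ge R_*$, the spectrum of $H_R$ in the interior of $J$ is absolutely continuous and
$$|K_R(s;x,y)|\lesssim m(R)^2P(s;x,y),\qquad P:=p_0+p_{|x|}+p_{|y|}+p_{|x-y|}.$$
\end{theorem}

\begin{theorem}[Intermediate and large energy]\label{high}
For $0<R\le R_*$,
$$|K_R(s;x,y)|\lesssim p_{|x-y|}(s)+R^2\la s\ra^{-1}.$$
Moreover, $\mathbf 1_{(0,\infty)}(H)-P_{ac}(H)$ has finite rank.
\end{theorem}

\subsection{The free case}
Write $\cR_0(z)=(\Delta^2-z)^{-1}$, with boundary values $\cR_0^\pm$. Put $F^\vee(s)=\int e^{-isz}F(z)\,dz$, and let $\mathbf 1_y$ be the indicator function of $\{|x-y|<4\}$.

\begin{lemma}\label{free}
(i) On $J\pm i[0,1]$, $\cR_0$ is of class $C^{1+\delta}$ with values in $\mathbb B(H^j_2,H^{j+4}_{-2})$, and $\cR_0'$ is of class $C^\delta$ with values in $\mathbb B(H^j_2,H^{j+8}_{-2})$. The kernel of $\cR_0$ is uniformly bounded. In particular $\cR_0:L^2_2\to L^2_{-2}$ is compact.

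(ii) We have $|(g\cR_0^\pm)^\vee(s)(x,y)|\lesssim p_{|x-y|}(s)$ and $\|(g\cR_0^\pm)^\vee(s)\mathbf 1_y\|_{L^2\to H^3_{-2}}\lesssim p_{|y|}(s)$.

(iii) Let $z\in J$ and $F\in L^2_k$ with $k\ge1$. Then $\operatorname{Im}\la\cR_0^+(z)F,F\ra=0$ if and only if $\widehat F=0$ on $\{|\xi|^4=z\}$. In that case $\|\cR_0^+(z)F\|_{L^2_{k-1}}\lesssim\|F\|_{L^2_k}$.
\end{lemma}

\begin{proof}
Part (iii) is Agmon's trace and division lemma \cite{Ag}. For the rest, choose $\kappa\in C_c^\infty(0,\infty)$ equal to $1$ near $J$. The operator $(1-\kappa(\Delta^2))\cR_0(z)$ is a Fourier multiplier of order $-4$, smooth in $z$, and its $z$-derivative has order $-8$. Its kernel is bounded and rapidly decreasing. It satisfies (i) and (ii).

Next consider $\kappa(\Delta^2)\cR_0(z)$. Use
$$\cR_0(z)=\frac1{2\sqrt z}\big[(-\Delta-\sqrt z)^{-1}-(-\Delta+\sqrt z)^{-1}\big]$$
and the asymptotics of Hankel functions. They show that $\partial_z^k\partial_x^\mu$ of its kernel is $O(\la x-y\ra^{k-1/2})$. Since $\delta<1/2$, the Hilbert--Schmidt test gives (i). Moreover,
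$$\big(g\,\kappa(\Delta^2)\cR_0^+\big)^\vee(s)=i\int_0^\infty g^\vee(s-\tau)\,\kappa(\Delta^2)e^{-i\tau\Delta^2}\,d\tau .$$
The Hessian of $|\xi|^4$ is nondegenerate off the origin. By stationary phase, each derivative of the kernel of $\kappa(\Delta^2)e^{-i\tau\Delta^2}$ is $O(\la\tau\ra^{-1})$ when $\la x-y\ra\sim\la\tau\ra$, and $O((\la\tau\ra+\la x-y\ra)^{-2})$ otherwise. It is thus $O(p_{|x-y|}(\tau))$. Convolution with $g^\vee$ preserves this bound. The second estimate in (ii) now follows from the last inequality in \eqref{p1}. The sign $-$ is treated in the same way.
\end{proof}

\subsection{Low energy decay estimates}
Put $\cR(z)=(H_R-z)^{-1}$ and
$$B=H_R\eta-\eta\Delta^2=[\Delta^2,\eta]+\eta V_R .$$
Since $|\eta V_R|\lesssim R^{4-\beta}\la x\ra^{-\beta}$, the operator $B:H^3_{-2}\to L^2_2$ is bounded uniformly in $R\ge1$. For nonreal $z$,
\begin{equation}\label{cut}
\cR\eta=(\eta-\cR B)\cR_0,\qquad \eta\cR=\cR_0(\eta-B^*\cR).
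\end{equation}

\begin{proposition}\label{lap}
There is $R_*$ such that $\|\cR(z)\|_{L^2_2\to L^2_{-2}}\lesssim1$ for $R\ge R_*$ and $z\in J\pm i(0,1]$.
\end{proposition}

\begin{proof}
By taking adjoints it suffices to treat the sign $+$. If the assertion fails, there are $R_n\to\infty$, $z_n\to z$ and $u_n\in H^4$ with
$$\|u_n\|_{L^2_{-2}}=1,\qquad f_n:=(H_n-z_n)u_n\to0\ \text{ in }L^2_2 .$$
Since $\|u_n\|_{L^2}\le\|f_n\|_{L^2}/\operatorname{Im}z_n$, the limit $z$ is real. Pass to a weakly convergent subsequence, with limit $u$. By interior estimates, $u_n\to u$ in $H^3_{loc}(\R^2\setminus\{0\})$, and $(\Delta^2-z)u=0$ off the origin.

Since $u_n=H_n(u_n/z_n)-f_n/z_n$, Theorem \ref{local}(ii) gives $\chi u\in D(L)$ and $u_n\to u$ in $L^2(B_2)$. By \eqref{cut},
$$\eta u_n=\cR_0(z_n)\big(\eta f_n+[\Delta^2,\eta]u_n-\eta V_{R_n}u_n\big)\longrightarrow\cR_0^+(z)F\quad\text{in }L^2_{-2},$$
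where $F=[\Delta^2,\eta]u=-(L-z)\chi u$. Hence $\|u\|_{L^2_{-2}}=1$ and $\eta u=\cR_0^+(z)F$.

The number $\la F,\chi u\ra$ is real because $L$ is symmetric. Let $\chi_1\in C_c^\infty$ equal $1$ on $B_3$. Then $\chi_1u\in D(L)$ and
$$\la F,u\ra=-\la\chi u,(L-z)\chi_1u\ra=0 .$$
So $\la F,\eta u\ra$ is real, and Lemma \ref{free}(iii) gives $\eta u\in L^2$. Thus $u$ is an eigenfunction of $L$, which contradicts Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Absolute continuity follows from Proposition \ref{lap}. We next prove regularity in $z$. By \eqref{cut},
$$\cR=(\eta-\cR B)\cR_0+\cR\chi=\cR_0(\eta-B^*\cR)+\chi\cR .$$
Inserting these two expressions in $\cR'=\cR^2$ gives
\begin{equation}\label{deriv}
\cR'=(\eta-\cR B)\cR_0'(\eta-B^*\cR)+(\eta-\cR B)\cR_0\chi\cR+\cR\chi\cR_0(\eta-B^*\cR)+\cR\chi^2\cR .
\end{equation}
The operators $\eta-B^*\cR:L^2_2\to H^{-3}_2$ and $\eta-\cR B:H^3_{-2}\to L^2_{-2}$ are uniformly bounded. By Lemma \ref{free}(i), $\cR'$ is therefore bounded in $\mathbb B(L^2_2,L^2_{-2})$, and so $\cR$ is Lipschitz. Using \eqref{deriv} again, $\cR'$ is of class $C^\delta$. Hence the boundary values $\cR^\pm$ exist and are of class $C^{1+\delta}$, uniformly in $R$. It follows that
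\begin{equation}\label{middle}
\|(g\cR^\pm)^\vee(s)\|_{L^2_2\to L^2_{-2}}\lesssim\la s\ra^{-1-\delta}=p_0(s).
\end{equation}

The identities \eqref{cut} also give
\begin{equation}\label{second}
\cR=\eta\cR_0+\cR_0\eta(\chi-B\cR_0)+(\chi-\cR_0B^*)\cR(\chi-B\cR_0).
\end{equation}
Multiply \eqref{second} by $g$, and attach to the remaining factors a cutoff $g_1(z)$ equal to $1$ on the support of $g$. The transform $\vee$ turns the products into convolutions. By Lemma \ref{free}(ii),
$$\|(g_1(\chi-B\cR_0^\pm))^\vee(s)\mathbf 1_y\|_{L^2\to L^2_2}+\|(g_1\eta\cR_0^\pm)^\vee(s)\mathbf 1_y\|_{L^2\to L^2_{-2}}\lesssim p_{|y|}(s).$$
The adjoint bounds control the factors on the left. So \eqref{p1}, \eqref{middle} and Stone's formula yield
\begin{equation}\label{amalgam}
\|\mathbf 1_x\,g(H_R)e^{-isH_R}\mathbf 1_y\|_{L^2\to L^2}\lesssim P(s;x,y).
\end{equation}

It remains to pass to pointwise bounds. If $u,w\in H^4$ and $u=H_Rw$, then for every $x$,
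\begin{equation}\label{bern}
|u(x)|\lesssim m(R)\big(\|\mathbf 1_xw\|_{L^2}+\|\mathbf 1_xu\|_{L^2}+\|\mathbf 1_xH_Ru\|_{L^2}\big).
\end{equation}
For $|x|<1$ this is Theorem \ref{local}(i). For $|x|\ge1$ it is an interior estimate, since $V_R$ is uniformly bounded on $\{|x|\ge1/2\}$.

Let $K^{(j)}$ be the kernel obtained by replacing $g(z)$ with $z^jg(z)$. By \eqref{amalgam}, \eqref{bern} and duality,
$$\|\mathbf 1_yK^{(j)}(s;x,\cdot)\|_{L^2}\lesssim m(R)P(s;x,y),\qquad j=-1,0,1.$$
The functions $K^{(j)}(s;x,\cdot)$ lie in $H^4$, and $H_RK^{(j)}(s;x,\cdot)=K^{(j+1)}(s;x,\cdot)$. A second application of \eqref{bern} completes the proof.
\end{proof}

\subsection{Intermediate and large energy decay estimates}
\begin{proof}[Proof of Theorem \ref{high}]
\emph{Large energy.} We have $\|V_R\|_{L^1}=R^2\|V\|_{L^1}$. So for $R\le R_1$, with $R_1$ small, the Born series $\sum_n(-1)^n\cR_0(V_R\cR_0)^n$ converges in $\mathbb B(L^1,L^\infty)$, uniformly on $J\pm i[0,1]$. In particular the spectrum in the interior of $J$ is absolutely continuous.

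After we insert $g$ and $g_1$ and apply $\vee$, the $n$-th term is an integral of convolutions of $n+1$ functions of $s$. By Lemma \ref{free}(ii), each of them has $L^1$ norm at most $C$ and is bounded by $C\la s\ra^{-1}$. One of the $n+1$ time variables has size at least $|s|/(n+1)$. So the kernel of this term is at most
$$(n+1)^2C^{n+1}\|V_R\|_{L^1}^n\la s\ra^{-1}.$$
The sum over $n\ge1$ is $O(R^2\la s\ra^{-1})$, and the term $n=0$ is $O(p_{|x-y|}(s))$.

\emph{Intermediate energy.} Let $R_1\le R\le R_*$. After undoing the scaling, we must bound the kernel of $g(H)e^{-isH}P_{ac}(H)$ by $C\la s\ra^{-1}$, for $g$ in a bounded set of smooth functions supported inside a compact interval $J'\subset(0,\infty)$.

Let $u\in L^2$ be an eigenfunction with eigenvalue $z\in J'$. Then $Vu\in L^2_4$, and $\widehat{Vu}=-(|\xi|^4-z)\widehat u$ vanishes on $\{|\xi|^4=z\}$. By Lemma \ref{free}(iii),
$$\|u\|_{L^2_3}+\|u\|_{H^4}\lesssim\|u\|_{L^2}.$$
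By compactness, the projection $P_+$ onto all such eigenfunctions has finite rank.

Put $\widetilde B=V-cP_+$ and $\widetilde H=\Delta^2+\widetilde B$, where $c>\max J'$. Then $\widetilde H$ has no eigenvalue in $J'$, and $\widetilde B:L^2_{-2}\to L^2_2$ is bounded and symmetric. We claim that $(\widetilde H-z)^{-1}:L^2_2\to L^2_{-2}$ is uniformly bounded on $J'\pm i(0,1]$. Otherwise, the compactness of $\cR_0$ produces $z\in J'$ and $0\ne u\in L^2_{-2}$ with $u=-\cR_0^+(z)\widetilde Bu$. Since $\la\widetilde Bu,u\ra$ is real, Lemma \ref{free}(iii) gives $u\in L^2$. This is a contradiction.

Consequently $\widetilde H$ is absolutely continuous in the interior of $J'$, and
$$g(H)e^{-isH}P_{ac}(H)=g(\widetilde H)e^{-is\widetilde H}.$$
The proof of \eqref{amalgam} now applies with $\eta=1$, $\chi=0$ and $B=\widetilde B$. Interior estimates for $H$ replace \eqref{bern}, and we obtain the bound $C\la s\ra^{-1}$.

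Finally, we have shown that the singular spectrum of $H$ in $(0,\infty)$ lies in a compact subinterval, where it consists of finitely many eigenvalues of finite multiplicity.
\end{proof}

\subsection{The upper bounds}
Choose $0\le\vartheta\in C_c^\infty(0,\infty)$ with $\sum_{N\in\mathbb Z}\vartheta(2^{-4N}z)=1$ for $z>0$, and take $g(z)=z^{\alpha/4}\vartheta(z)$. By conjugation we may assume $t>0$. Put $T=t^{1/4}$ and $R_N=2^{-N}T$. The kernel of $U_\alpha(t)$ is
\begin{equation}\label{sum}
K(t;x,y)=\sum_{N\in\mathbb Z}R_N^{-2-\alpha}K_{R_N}\big(2^{4N};x/R_N,y/R_N\big).
\end{equation}
Here $U_\alpha(t)$ is understood as a form on $C_c^\infty$, defined by the spectral theorem. The estimates below show that the spectral integral converges absolutely at zero. They also show that \eqref{sum} converges boundedly and locally uniformly, so that $K(t;\cdot,\cdot)$ is continuous.

Since $\la2^{4N}\ra^{-1}\le2^{-N(2+\alpha)}$, the terms $R^2\la s\ra^{-1}$ in Theorem \ref{high} contribute at most
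$$CT^{-2-\alpha}\sum_{R_N\le R_*}R_N^2\lesssim T^{-2-\alpha}.$$
All remaining terms are bounded by
$$CT^{-2-\alpha}\,2^{N(2+\alpha)}m(R_N)^2P\big(2^{4N};x/R_N,y/R_N\big).$$
For $N\ge0$ we have $m(R_N)\lesssim m(T)$. By \eqref{p2} and $\alpha\le2$, these terms sum to $O(T^{-2-\alpha}m(T)^2)$.

For $N<0$ we use $P\lesssim1$. The ratio $m(R_N)/m(T)$ is $O(1)$, $O(|N|)$ or $O(2^{|N|})$ in the three types. So the sum is again $O(T^{-2-\alpha}m(T)^2)$, except in type III with $\alpha=0$. In that case it is at most $C\sum_{N<0}R_N^{-2}m(R_N)^2$, which is $O(T^{-2})$ for $T\le1$ and $O(1/\log(2+T))$ for $T\ge1$. This proves all the upper bounds in Theorem \ref{main}.

\subsection{The lower bounds}
We first show that in every type
\begin{equation}\label{freelower}
\|U_\alpha(t)\|_{L^1\to L^\infty}\ge c_\alpha|t|^{-(2+\alpha)/4},\qquad t\ne0 .
\end{equation}
Let $f,h\in C_c^\infty$ and let $f_y,h_y$ be their translates by $y$. As $|y|\to\infty$, the operators $\Delta^2+V(\cdot+y)$ converge to $\Delta^2$ in the strong resolvent sense. The finite rank projection in Theorem \ref{high} sends $f_y$ to zero in the limit. Hence each dyadic term of $\la U_\alpha(t)f_y,h_y\ra$ converges to the corresponding free term.

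The tails are small uniformly in $y$. For $N\to-\infty$ this follows from the estimates above. For $N\to\infty$ it holds because $\|Hf_y\|_{L^2}$ and $\|Hh_y\|_{L^2}$ are bounded. So the norm of $U_\alpha(t)$ is at least the free norm, which is \eqref{freelower}.

This settles type I, and bounded time intervals in all types. For the rest we need the behaviour of the spectral measure at zero. Let $H$ be of type II or III, and let $x_0$ be as in Theorem \ref{local}(iii). Define positive measures $\nu_R$ on $(0,\infty)$ by
$$\nu_R(g)=m(R)^{-2}\,g(H_R)(x_0/R,x_0/R)=R^2m(R)^{-2}\,g(R^4H)(x_0,x_0).$$

\begin{proposition}\label{density}
As $R\to\infty$, $\nu_R$ converges vaguely to $c\,z^{\varkappa-1}dz$ with $c>0$. Here $\varkappa=\frac12$ in type II and $\varkappa=0$ in type III.
\end{proposition}

\begin{proof}
Let $g\in C_c^\infty(0,\infty)$ be real, and put $\xi_R=m(R)^{-1}g(H_R)(x_0/R,\cdot)\in L^2$. This function is real valued. By Theorem \ref{local}(iii), $\la f,\xi_R\ra\to\ell(g(L)f)$ for every $f\in L^2$. Hence $\xi_R\rightharpoonup\xi$, where $\la f,\xi\ra=\ell(g(L)f)$. Applying Theorem \ref{local}(iii) again, now with $f_n=\xi_{R_n}$, we get
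$$\nu_R(g^2)=m(R)^{-1}\big(g(H_R)\xi_R\big)(x_0/R)\longrightarrow\ell(g(L)\xi)=\|\xi\|_{L^2}^2 .$$
Since $\ell\ne0$, the limit is positive for some $g$. Every real $g$ is a difference of two such squares, so $\nu_R$ converges vaguely to a positive measure $\nu\ne0$. For $\rho>0$,
$$\nu_R(g(\rho^4\cdot))=\rho^{-2}\frac{m(\rho R)^2}{m(R)^2}\,\nu_{\rho R}(g).$$
Letting $R\to\infty$ gives $\nu(g(\rho^4\cdot))=\rho^{-4\varkappa}\nu(g)$, which determines $\nu$ up to a constant.
\end{proof}

Return to $g=z^{\alpha/4}\vartheta$, and put $q=\varkappa+\alpha/4\in[0,1]$. By \eqref{sum} and Theorem \ref{high},
\begin{equation}\label{diag}
\frac{T^{2+\alpha}}{m(T)^2}K(t;x_0,x_0)=\sum_{R_N\ge R_*}2^{N(2+\alpha)}\frac{m(R_N)^2}{m(T)^2}\,\nu_{R_N}\big(ge^{-i2^{4N}z}\big)+O\big(m(T)^{-2}\big).
\end{equation}
As $t\to\infty$, the $N$-th term tends to $c\int z^{q-1}\vartheta(2^{-4N}z)e^{-iz}dz$. The points $x_0/R_N$ stay bounded, so Theorem \ref{low} gives
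$$|\nu_{R_N}(ge^{-i2^{4N}z})|\lesssim\la2^{4N}\ra^{-1-\delta}.$$
If $q>0$, dominated convergence applies, and \eqref{diag} tends to $c\,\Gamma(q)e^{-i\pi q/2}\ne0$.

If $q=0$, then $H$ is of type III and $\alpha=0$. The terms with $N\ge0$ contribute $O((\log T)^{-2})$ to $K(t;x_0,x_0)$. The terms with $N<0$ contribute
$$\sum_{N<0}\frac{c\int\vartheta(z)z^{-1}dz+o(1)+O(2^{4N})}{(\log T+|N|\log2)^2}=\frac{c'+o(1)}{\log T},\qquad c'>0 .$$
Since $\|U_\alpha(t)\|_{L^1\to L^\infty}\ge|K(t;x_0,x_0)|$, the proof of Theorem \ref{main} is complete.\qed

\section{The proof of Theorem \ref{local}}

\subsection{Decomposition into zero energy solutions}
Inner products of functions of $\theta$ are taken in $L^2(0,2\pi)$. The functions $e_\psi$ have mean zero. So Lemma \ref{zero} gives, for $\phi\in Z_0$, $\psi\in Z_{-2}$ and $\rho\ge2$,
\begin{equation}\label{pair}
\la\phi,\psi\ra_{L^2(B_\rho)}=\la d_\phi,e_\psi\ra\log\rho+Q(\phi,\psi)+O(\rho^{-\epsilon/2}\|\phi\|\|\psi\|).
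\end{equation}
Here $Q$ is a sesquilinear form, equal to $\int\phi\overline\psi$ when $\phi\in Z_{-1}$.

Choose complements $Z_k=E_k\oplus Z_{k-1}$ for $k=-1,0,1$, with $E_0$ and $E_{-1}$ orthogonal to $Z_{-2}$ for $Q$. Then $\pi_k$ is injective on $E_k$. Let $(\psi_j)$ be an orthonormal basis of $Z_{-2}$. For $\phi,\psi\in E_{-1}$,
\begin{equation}\label{gram}
\la\phi,\psi\ra_{L^2(B_\rho)}=\la\omega_\phi,\omega_\psi\ra\log\rho+O(\|\phi\|\|\psi\|),\qquad\la\phi,\psi_j\ra_{L^2(B_\rho)}=O(\|\phi\|/\rho).
\end{equation}

Let $R$ be large and $\|u\|_{L^2(B_3)}+\|H_Ru\|_{L^2(B_3)}\lesssim1$. Interior estimates on an annulus give $\|H_R(\chi u)\|_{L^2}\lesssim1$. Put $U(X)=(\chi u)(X/R)$. Then $\|U\|_{L^2}\lesssim R$ and $\|HU\|_{L^2_{3/2}}\lesssim R^{-3/2}$. By Lemma \ref{zero}(ii),
\begin{equation}\label{dec}
U=\phi_1+\phi_0+\phi_{-1}+\phi_{-2}+v,\qquad |v(X)|\lesssim(\la X\ra/R)^{3/2},
\end{equation}
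with $\phi_k\in E_k$ for $k\ge-1$ and $\phi_{-2}\in Z_{-2}$.

The sum of the $\phi_k$ has norm $O(R)$ in $L^2(B_{2R})$. Since $Z_1$ is finite dimensional, $\|\phi_k\|\lesssim R$ for each $k$. So $\phi_{-1}$ and $\phi_{-2}$ are $O(1)$ on $\{R<|X|<2R\}$. Therefore $(\phi_0+\phi_1)(R\,\cdot)$ is $O(1)$ in $L^2(1<|x|<2)$.

For $k=0,1$ put $h_k=(\pi_k\phi_k)(R\,\cdot)\in\cH_k$. Then $\|\phi_k\|\lesssim R^{-k}\log R\,\|h_k\|$. By \eqref{profile}, $\phi_k(R\,\cdot)=h_k+O(R^{-\epsilon}\log R\,\|h_k\|)$ on that annulus. Since the sum $\cH_0\oplus\cH_1$ is direct, we conclude that
\begin{equation}\label{hk}
\|h_0\|+\|h_1\|\lesssim1,\qquad\|\phi_0\|\lesssim\log R,\qquad\|\phi_1\|\lesssim R^{-1}\log R .
\end{equation}

Put $v_0=v+\phi_1$ and $u^\flat(x)=(\phi_0+v_0)(Rx)$. From \eqref{profile} and \eqref{hk}, for $|x|<2$,
\begin{equation}\label{flat}
|v_0(Rx)|\lesssim(\la Rx\ra/R)^{1/2},\qquad|\phi_0(Rx)|+|u^\flat(x)|\lesssim1+\min\{|\log|x||,\log R\}.
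\end{equation}
For the second bound, note that $|Rx|^{-\epsilon}\log R\lesssim1+|\log|x||$ when $|x|\ge1/R$.

It follows that $\|\phi_{-1}+\phi_{-2}\|_{L^2(B_{2R})}\lesssim R$. By \eqref{gram}, $\|\phi_{-1}\|\lesssim R(\log R)^{-1/2}$. Thus $(\phi_{-1}+\phi_{-2})(R\,\cdot)\to0$ locally uniformly off the origin. Locally uniformly on $B_1\setminus\{0\}$, we obtain
\begin{equation}\label{jet}
|u-h_0-h_1|\le C|x|^{3/2}+o(1),\qquad R\to\infty,
\end{equation}
with a fixed constant $C$.

\subsection{The boundary condition}
We prove the first assertion of (ii). By interior estimates, $u_n\to u$ locally uniformly and in $H^3_{loc}$ on $B_3\setminus\{0\}$. Off the origin, $\Delta^2u$ is the weak limit of $H_nu_n$. So $\chi u\in\mathcal D$. Let $h_0^\infty+h_1^\infty+h_2^\infty$ be its boundary value, and apply Section 4.1 to $u_n$. By \eqref{jet}, $h_k\to h_k^\infty$ for $k=0,1$. In particular $h_0^\infty\in W$, by the definition of $W$.

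For $\phi^{(n)}\in Z_1$, Green's identity reads
$$\la H_nu_n,\chi\phi^{(n)}(R_n\cdot)\ra=\la u_n,[\Delta^2,\chi]\phi^{(n)}(R_n\cdot)\ra .$$
Suppose that $\phi^{(n)}(R_n\cdot)\to h\in\cH_0\oplus\cH_1$ in $L^2(B_2)$ and in $H^3(1<|x|<2)$. Passing to the limit gives
\begin{equation}\label{green2}
[h_0^\infty+h_1^\infty+h_2^\infty,\ h]=0 .
\end{equation}

Given $h\in W$, choose $\phi^{(n)}\in E_0$ with $(\pi_0\phi^{(n)})(R_n\cdot)\to h$. Then $\|\phi^{(n)}\|\lesssim\log R_n$. The required convergence follows from \eqref{profile} and the majorant in \eqref{flat}. So \eqref{green2} gives $h_2^\infty\in W^\perp$.

Finally write $h_1^\infty=(c\cdot x)\log r+c'\cdot x$. Then
$$-\frac{R_n}{\log R_n}\,\pi_1\phi_1=-\frac{R_n}{\log R_n}\,h_1(\cdot/R_n)\longrightarrow c\cdot x .$$
So $c\cdot x=\pi_1\phi$ for some $\phi\in Z_1$. Taking $\phi^{(n)}=\phi/R_n$ gives \eqref{green2} with $h=c\cdot x$. By \eqref{green1}, $c=0$. Hence $\chi u\in D(L)$.

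As a consequence, every weak limit point of $(H_n\pm i)^{-1}f$ equals $(L\pm i)^{-1}f$. Weak convergence of these resolvents implies strong convergence. Therefore
\begin{equation}\label{src}
g(H_n)\to g(L)\quad\text{strongly, for }g\in C_c^\infty(\R).
\end{equation}

\subsection{The decaying components}
In the setting of Section 4.1, assume also that $u=H_Rw+f$ on $B_3$ with $\|w\|_{L^2(B_3)}\lesssim1$. Write $\|f\|=\|f\|_{L^2(B_3)}$. For $\psi\in Z_{-1}$,
\begin{equation}\label{orth}
\la U,\psi\ra=R^2\la w,[\Delta^2,\chi]\psi(R\,\cdot)\ra+O\big(R\|f\|\,\|\psi\|_{L^2(B_{2R})}\big).
\end{equation}

Take $\psi=\psi_j$ and insert \eqref{dec} on $B_{2R}$. The first term on the right of \eqref{orth} is $O(1)$. The contributions of $v_0$ and $\phi_{-1}$ are $O(1)$ by \eqref{flat} and \eqref{gram}. That of $\phi_0$ is given by \eqref{pair}, in which $Q$ vanishes. Thus
\begin{equation}\label{eig}
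\phi_{-2}=-\log R\sum_j\la d_{\phi_0},e_{\psi_j}\ra\psi_j+O(1+R\|f\|).
\end{equation}

Next take a fixed $\psi\in E_{-1}$ and put $\psi^R=R\psi(R\,\cdot)$, so that $|\psi^R(x)|\lesssim|x|^{-1}$. By \eqref{gram} and \eqref{orth},
\begin{equation}\label{res}
\frac{\log R}R\la\omega_{\phi_{-1}},\omega_\psi\ra=\la w,[\Delta^2,\chi]\psi^R\ra-\la u^\flat,\psi^R\ra_{L^2(B_2)}+O\big(\|f\|\sqrt{\log R}\big)+o(1).
\end{equation}
The two inner products on the right are $O(1)$, by \eqref{profile} and \eqref{flat}. Hence
\begin{equation}\label{res2}
\|\phi_{-1}\|\lesssim\frac R{\log R}+\frac{R\|f\|}{\sqrt{\log R}} .
\end{equation}

From \eqref{eig} and \eqref{res2},
$$\|\chi u-u^\flat\|_{L^2(B_2)}\lesssim(\log R)^{-1/2}+\|f\|.$$
The functions $u^\flat$ have a fixed $L^2$ majorant, by \eqref{flat}. So under the hypotheses of the second part of (ii), no $L^2$ mass of $u_n$ concentrates at the origin. Since $u_n\to u$ locally uniformly elsewhere, this proves (ii).

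We now prove (i), taking $f=0$. By \eqref{dec} and \eqref{flat},
$$\sup_{B_1}|u|\lesssim1+\sup_{B_{2R}}|\phi_0|+\|\phi_{-1}\|+\|\phi_{-2}\| .$$
In types II and III the right side is $O(m(R))$, by \eqref{flat}, \eqref{eig} and \eqref{res2}. Here we use that $E_{-1}=0$ in type II.

In type I we again have $E_{-1}=0$. Write $\pi_0\phi_0=a\log r+b+d$. By \eqref{hk},
$$|a|+\|d\|+|b+a\log R|\lesssim1 .$$
Since (A) fails, either $a=0$ throughout $W_0$, or $1\notin W_0$. In the second case $|b|\lesssim|a|+\|d\|$ on $W_0$. In both cases $\|\phi_0\|\lesssim1$ and $|a|\lesssim1/\log R$. Hence $\sup_{B_{2R}}|\phi_0|\lesssim1$.

Moreover, $\phi_0$ is within $O(|a|)$ of a bounded element of $Z_0$. Since (B) fails, $\la d,e_{\psi_j}\ra=O(1/\log R)$. So $\|\phi_{-2}\|\lesssim1$ by \eqref{eig}. This proves (i).

\subsection{The limit functional}
Let $u_n=g(H_n)f_n$ and $w_n=(g/z)(H_n)f_n$, so that $u_n=H_nw_n$. By \eqref{src}, $u_n\rightharpoonup u=g(L)f$ and $w_n\rightharpoonup w=L^{-1}u$. Let $U_n$ be the function \eqref{dec} associated with $u_n$. We show that $U_n/m(R_n)$ converges pointwise to $\Phi(u)$, where $\Phi:\mathcal C\to Z_0$ is a nonzero linear map. Then (iii) follows with $\ell(u)=\Phi(u)(x_0)$, for any $x_0$ at which some $\Phi(u)$ does not vanish.

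\emph{Type II.} Let $\phi_*\in E_0$ satisfy $\pi_0\phi_*=1$ if $1\in W_0$, and let $\phi_*=0$ otherwise. Write $h_0^\infty=a\log r+b+d$. Since $\pi_0\phi_0=h_0(\cdot/R_n)$, we have $\pi_0\phi_0/\log R_n\to-a$. So $\phi_0/\log R_n\to-a\phi_*$. Together with \eqref{eig}, this gives the limit
$$\Phi(u)=-a\phi_*-\sum_j\la d,e_{\psi_j}\ra\psi_j .$$
This formula defines a map on $D(L)$ which is continuous for the graph norm.

If (A) holds, then $W=W_0$ contains an element with $a\neq0$, and $\phi_*\notin Z_{-2}$. If (B) holds, then $W_b\subset W$ contains an element for which the sum is nonzero. In either case $\Phi\ne0$ on $D(L)$, and hence on the core $\mathcal C$.

\emph{Type III.} At a fixed point, all terms of \eqref{dec} other than $\phi_{-1}$ are $O(\log R_n)=o(m(R_n))$. Let $\psi\in E_{-1}$ and $\Omega=\pi_{-1}\psi$. By \eqref{profile}, \eqref{flat} and dominated convergence, the right side of \eqref{res} tends to
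$$\la w,[\Delta^2,\chi]\Omega\ra-\la\chi Lw,\Omega\ra .$$
Since $\Omega$ is odd, only the odd part $w_o$ of $w$ contributes. By Lemma \ref{limit}, $w_o$ is smooth and $Lw_o=\Delta^2w_o$. So the limit equals $-\la w_o,\Delta^2\Omega\ra$, where $\Delta^2\Omega$ is taken in the sense of distributions on $\R^2$. Thus $\phi_{-1}/m(R_n)$ converges to the element $\Phi(u)\in E_{-1}$ determined by
$$\la\omega_{\Phi(u)},\omega_\psi\ra=-\la w_o,\Delta^2\pi_{-1}\psi\ra,\qquad\psi\in E_{-1}.$$
If $\psi\ne0$, then $\Omega$ is not smooth, so $\Delta^2\Omega$ is a nonzero combination of third derivatives of $\delta_0$. It does not annihilate all odd $w$ with $\widehat w\in C_c^\infty(\R^2\setminus\{0\})$, and for these $Lw\in\mathcal C$. Hence $\Phi\ne0$. The proof of Theorem \ref{local} is complete.\qed

\section{Examples of threshold behaviour}

In this section we prove Theorem \ref{examples}.

\subsection{All three types occur}
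The potential $V=0$ is of type I. For type III, take a smooth $f>0$ on $(0,\infty)$ which equals $r$ near zero and $1/r$ near infinity. Define a radial $V\in C_c^\infty$ by $\Delta^2(fe^{i\theta})=-Vfe^{i\theta}$.

For type II we first arrange (A) or (B), and then remove any resonance of type III.

\emph{Step 1.} Let $j\in\{0,2\}$, $\sigma=\log r$ and $A=(j+1)^2+1$. For radial $V$, the function $rg(\sigma)e^{ij\theta}$ solves $H\phi=0$ if and only if
$$\mathcal Lg:=g''''-Ag''+\big((j^2-1)^2+r^4V\big)g=0 .$$
Given smooth real functions $a$ and $y$ of $\sigma$, let $g,p>0$ and $h$ satisfy $g'/g=a$, $p'/p=y-a$ and $h'=p$. Define $V$ by $\mathcal Lg=0$. A direct computation gives
\begin{align*}
g\,\mathcal L(hg)&=\big(g^2p''+2gg'p'+(4gg''-2g'^2-Ag^2)p\big)'\\
&=\big(g^2p\,(y'+3a'+y^2+a^2-A)\big)' .
\end{align*}
So $hg$ is a second solution provided that
\begin{equation}\label{ric}
y'+3a'=A-y^2-a^2 .
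\end{equation}

We take $a=j-1$ for $\sigma\le0$ and $a=-1$ for $\sigma\ge1$. We solve \eqref{ric} with $y=j+1$ for $\sigma\le0$. If $a$ is nonincreasing, then $y'\ge(j+1)^2-y^2$, so $y(1)\ge j+1$.

Now add to $a$ a multiple $\tau\zeta$ of a fixed nonzero $\zeta\in C_c^\infty(0,1)$. Since $(y+3a)'\le A-a^2$, for large $\tau$ either $y(1)<-(j+1)$ or $y$ tends to $-\infty$ in $(0,1]$. The set of $\tau$ for which one of these happens is open, and so is the set where $y(1)>-(j+1)$. Hence $y(1)=-(j+1)$ for some $\tau$, and then $y=-(j+1)$ for all $\sigma\ge1$.

The resulting $V$ is smooth and supported in $1\le r\le e$. Put $f_1=rg$ and $f_2=hf_1$, normalized so that $f_1=r^j$ and $h=r^2$ for $r\le1$. Then $f_1e^{ij\theta}$ and $f_2e^{ij\theta}$ are smooth solutions on $\R^2$, and $h$ is positive and increasing. For $r\ge e$, the functions $f_1,f_2$ span $\{1,\log r\}$ if $j=0$, and $\{1,r^{-2}\}$ if $j=2$. So (A) holds for $j=0$, and (B) holds for $j=2$.

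\emph{Step 2.} Let $\Lambda_k(V)$ be the real plane of radial parts of the solutions in angular mode $k$ that are regular at the origin. We identify each solution with its expression for large $r$. Put $D_1=\spa\{r,r^{-1}\}$ and $D_3=\spa\{r^{-1},r^{-3}\}$. All these planes are Lagrangian for the Green form of the radial equation. Type III can occur only if $\Lambda_k(V)\cap D_k\ne0$ for $k=1$ or $k=3$.

Let $Y\in C_c^\infty(0,\infty)$ be real. By Green's identity, the derivative of $\Lambda_k(V+\tau Y)$ at $\tau=0$ is, up to sign, the quadratic form $f\mapsto\int Yf^2\,r\,dr$ on $\Lambda_k(V)$. We claim that $Y$ can be chosen so that this form vanishes on $\Lambda_j(V)$ and is positive definite on $\Lambda_k(V)\cap D_k$ for $k=1,3$.

If not, separation of convex sets gives a nonzero finite sum $S$ of squares of elements of these two intersections such that $S=f_1^2\,q(h)$, with $q$ a polynomial of degree at most two. At infinity, $S$ either grows like $r^2$ or tends to zero, and the first is impossible for $f_1^2q(h)$. So $q(h(r))\to0$. If $j=0$, then $h\to\infty$, and hence $q=0$.

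If $j=2$, then $S=r^4q(r^2)$ for $r\le1$. There $S$ is a sum of terms $(c_1r+c_2r^3)^2$ and $(c_3r^3+c_4r^5)^2$. Comparing the coefficients of $r^2$ and $r^{10}$ gives $S=cr^6$, that is, $q(h)=ch$. Since $h$ is positive and increasing, $c=0$. In both cases $S=0$, a contradiction.

The functions $f_1^2$, $f_1f_2$, $f_2^2$ are linearly independent, so $V\mapsto\Lambda_j(V)$ is a submersion. The implicit function theorem gives a smooth curve $V_\tau=V+\tau Y+O(\tau^2)$, in a finite dimensional space of radial $C_c^\infty$ potentials, with $\Lambda_j(V_\tau)=\Lambda_j(V)$. For $k=1,3$ the derivative of $\Lambda_k(V_\tau)$ is definite on $\Lambda_k(V)\cap D_k$. Hence $\Lambda_k(V_\tau)\cap D_k=0$ for small $\tau\ne0$. These potentials are of type II, which proves Theorem \ref{examples}(i).

\subsection{Failure for $\beta=4$}
Let $\phi>0$ be smooth and radial, constant near the origin, and equal to $r^{-s}$ for $r\ge1$. Put $V=-\Delta^2\phi/\phi$. For $r\ge1$ we have $V=-cr^{-4}$, where $c=s^2(s+2)^2$.

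In angular mode $j$, the zero energy equation for $r\ge1$ has solutions $r^k$ with
$$((k-2)^2-j^2)(k^2-j^2)=c .$$
For small $s$, the only roots near the line $\operatorname{Re}k=-1$ occur for $|j|=1,3$. They are simple, real and different from $-1$. So a strip around this line is free of roots. The cylinder argument of Lemma \ref{zero} then shows that every solution which is $O(r^{-1})$ belongs to $L^2$.

The intermediate energy part of the proof of Theorem \ref{high} uses only $\beta\ge4$. So $H$ has no singular continuous spectrum. We next show that the eigenvalues of $H$ on radial functions do not accumulate at zero.

For $j=0$ the four roots are $-s$, $2+s$ and $1\pm\sqrt{1-2s-s^2}$. They are real and distinct, and they differ by less than $4$. The radial equation $(\Delta^2-cr^{-4})u=Eu$ therefore has a basis of solutions $r^{k_i}F_i(Er^4)$, with $F_i$ entire. For $E=\pm\lambda^4$, the solutions that are square integrable at infinity are the dilates by $\lambda$ of those for $E=\pm1$. The solutions of $Hu=Eu$ that are regular at the origin have Cauchy data at $r=1$ which are entire in $E$.

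The number $E$ is an eigenvalue exactly when these two spaces of Cauchy data intersect, that is, when certain minors vanish. Each minor is a finite sum of terms $\lambda^\gamma G(\lambda^4)$, with $\gamma$ real and $G$ entire. Such a sum either vanishes identically or has no zeros for small $\lambda>0$. The minors cannot all vanish identically, because the set of eigenvalues is countable. This proves the claim.

Since $\phi\notin L^2$, we can choose a radial $f\in C_c^\infty$ which is orthogonal to the $L^2$ kernel of $H$ and satisfies $\la f,\phi\ra=1$. The functions $u_R=\chi(\cdot/R)\phi$ satisfy
$$\|u_R\|_{L^2}+R^4\|Hu_R\|_{L^2}\lesssim R^{1-s}.$$
For large $R$, the Cauchy--Schwarz inequality gives
$$1=|\la f,u_R\ra|^2\lesssim R^{2-2s}\la(1+R^8H^2)^{-1}f,f\ra .$$
The point spectrum contributes $O(R^{-8})$ to the last inner product.

Suppose that $\|U_0(t)\|_{L^1\to L^\infty}=O(|t|^{-q})$ as $|t|\to\infty$. We may assume $0<q<1$. Since
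$$(1+R^8H^2)^{-1}=\frac12\int_\R e^{-|\tau|}e^{-i\tau R^4H}\,d\tau,$$
the absolutely continuous spectrum contributes $O(R^{-4q})$. Hence $4q\le2-2s$. This proves Theorem \ref{examples}(ii).\qed

\end{document}
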